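\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\bG{{\mathbf G}}
\def\oQ{\overline{\mathbb Q}}
\def\CH{{\rm CH}}
\def\DM{{\rm DM}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\MHS{{\rm MHS}}
\def\Sym{{\rm Sym}}
\def\GL{{\rm GL}}
\def\Spec{{\rm Spec}\,}
\def\sect#1{\bigskip\bigskip\centerline{{\bf #1}}\nobreak}
\def\para#1{\medskip\noindent{\bf #1}}
\def\pf{\medskip\noindent{\it Proof.} }

\begin{document}
\title{Higher Hodge Cycles on Complements of General Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the Hodge-type conjecture of Beilinson and Jannsen for
complements of general ample hypersurfaces whose classes need not be
proportional. For symmetric classes on an abelian variety we deduce
it, in every bidegree, from the usual Hodge conjecture for that
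abelian variety. The proof lifts O'Sullivan's splitting of the Chow
ring to Voevodsky's motives. For arbitrary ambient varieties over
$\oQ$, we show that the case of general hypersurfaces is equivalent
to the whole conjecture. Over every larger algebraically closed
subfield of $\C$ it fails in each bidegree $p>n>0$.
\end{abstract}
\maketitle

\centerline{{\bf Introduction}}

\bigskip\noindent
Let $k$ be an algebraically closed subfield of $\C$.
For a smooth quasi-projective $k$-variety $U$, Bloch's higher Chow
groups [5] have a cycle map
$$
\CH^p(U,n)_{\Q}\to\Hom_{\MHS}(\Q,H^{2p-n}(U_{\C},\Q)(p)).
\leqno(0.1)
$$
For $k=\oQ$ its surjectivity is a conjecture of Beilinson [4] and
Jannsen [12]. M.~Saito [21] derived this conjecture from two others
concerning smooth projective varieties $X$ over $\oQ$, namely the
Hodge conjecture and the injectivity of the regulators [3]
$$
\CH^p(X,n)_{\Q}\to H_{\mathcal D}^{2p-n}(X_{\C},\Q(p)).
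\leqno(0.2)
$$
He also tested it on
$$
U=X\setminus(D_1\cup\dots\cup D_m),\qquad D_i\in|L_i|,
$$
where the $L_i$ are very ample and the $D_i$ are general.
He obtained the surjectivity of (0.1) for $p=n$ ([21], 5.8).
For $p>n$ he obtained it when $2p-n<\dim X$, the $L_i$ are powers of
one line bundle, and the Hodge conjecture holds on $X$ in codimension
$p-n$ ([21], 5.11). In these cases every higher Hodge cycle is a sum
of products of units and ordinary cycles. This is no longer so when
the $L_i$ are not proportional ([21], 5.12). Other positive results
are in [1], [2], and counterexamples over $\C$ with special boundary
divisors are in [12], [14].

This paper treats the non-proportional case.
Our first result assumes nothing about (0.2).

\para{0.3.~Theorem.}
{\it Let $X$ be an abelian variety over $k$, let the $L_i$ be ample
and symmetric, and let the $D_i$ be smooth with normal crossings.
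Assume the Hodge conjecture for $X_{\C}$ in codimension $p-n$.
Then {\rm (0.1)} is surjective if $2p-n\ne\dim X$. It is also
surjective for $2p-n=\dim X$, if $k=\C$, the $L_i$ are sufficiently
ample, and the $D_i$ are very general.}

\medskip
The assumption holds on every abelian variety if $p\le n+1$, and in
all codimensions on products of elliptic curves. A proof for abelian
varieties with complex multiplication is given in the recent
preprint [19].

The obstructions to surjectivity are Massey products of divisors and
cycles on $X$. They lie in parts of the higher Chow groups whose
vanishing is an open case of the Beilinson--Soul\'e conjecture with
coefficients. We show that the products themselves vanish, by lifting
O'Sullivan's symmetrically distinguished cycles [20] to a tensor
functor of derived categories, see Theorem~(2.3).

For arbitrary $X$ we do not prove the conjecture. We show instead
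that nothing is gained by taking the hypersurfaces general.
Let $G(p,n)$ be the following assertion: for every smooth projective
$X$ of dimension $>2p-n$ and all very ample $L_1,\dots,L_m$, the map
(0.1) is surjective for a Zariski dense set of $(D_1,\dots,D_m)$.

\para{0.4.~Theorem.}
{\it Let $k=\oQ$.

{\rm (i)} Fix $n\ge0$. If $G(p,n)$ holds for all $p$, then
{\rm (0.1)} is surjective for this $n$, all $p$, and all smooth
quasi-projective $U$.

{\rm (ii)} Fix $c\ge0$. If $G(n+c,n)$ holds for all $n\ge1$, then
every smooth projective variety over $\oQ$ satisfies the Hodge
conjecture in codimension $c$, and {\rm (0.2)} is injective for $p=c$
and all $n$.}

\medskip
So the case $p=n+2$ already contains the injectivity of the
Abel--Jacobi map in codimension two over $\oQ$, that of
$K_3(\oQ)_{\Q}\to\C/\Q(2)$, and the vanishing of $\CH^2(X,n)_{\Q}$
for $n\ge4$. Over larger fields the proportionality in [21], 5.11
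cannot be dropped in any bidegree:

\para{0.5.~Theorem.}
{\it If $k\ne\oQ$, then $G(p,n)$ is false for all $p>n>0$.}

\medskip
All three theorems are proved by replacing $U$ with the torus bundle
of the $L_i$, which does not depend on the hypersurfaces.
This reduction is made in Section~1. Section~2 deals with abelian
varieties. In Section~3 we find the motive of any smooth
quasi-projective variety inside that of a torus bundle, and in
Section~4 we deduce Theorems~(0.4) and (0.5).

\sect{1.~Reduction to torus bundles}

\para{1.1.~Motives.}
For a $k$-variety $X$, let $\DM(X)$ be the stable $\infty$-category
of motives with rational coefficients. We use its six operations,
purity, and the duality $\D$ on constructible objects [7].
With $a:X\to\Spec k$ the structure morphism, put
$$
h(X)=a_*\Q_X,\quad h_c(X)=a_!\Q_X,\quad
H^j(M,p)=\Hom(\Q,M(p)[j]).
$$
Then $H^{2p-n}(h(X),p)=\CH^p(X,n)_{\Q}$ for smooth $X$.

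The Hodge realization [10] is an exact tensor functor $R$ from the
constructible objects of $\DM(k)$ to $D^b\MHS$. It gives maps
$$
H^j(M,p)\to\Hom_{D^b\MHS}(\Q,RM(p)[j])\to\Hom_{\MHS}(\Q,H^j(RM)(p)).
\leqno(1.1.1)
$$
We take the first map as the definition of (0.2), and the composition
is (0.1). Call $M$ {\it full in degree} $(j,p)$ if the composition is
surjective. This property passes to direct summands. Moreover $M$ is
full in degree $(j,p)$ if and only if $M(-a)[-b]$ is full in degree
$(j+b,p+a)$.

\para{1.2.~Torus bundles.}
For a line bundle $L$ on $X$, let $q:L^{\times}\to X$ be the
complement of the zero section, and set
$$
C(L)={\rm Cone}\bigl(c_1(L):\Q_X(-1)[-2]\to\Q_X\bigr).
$$
Localization and homotopy invariance give, for $M\in\DM(X)$,
$$
q_*q^*M\simeq C(L)\otimes M,\qquad q_!\Q\simeq C(L)[-1].
\leqno(1.2.1)
$$
The {\it torus bundle} of $L_1,\dots,L_m$ is
$P=L_1^{\times}\times_X\dots\times_XL_m^{\times}$.
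By induction on $m$,
$$
h(P)\simeq a_*\bigl(C(L_1)\otimes\dots\otimes C(L_m)\bigr).
\leqno(1.2.2)
$$
If $D_i$ is the divisor of a section $s_i$ of $L_i$, then
$s=(s_1,\dots,s_m)$ is a closed embedding of $U$ in $P$.

In (1.3) and (1.4), $X$ is smooth, projective and connected of
dimension $d$, and the $D_i$ are smooth and ample with normal
crossings. We write $D_I=\bigcap_{i\in I}D_i$ and $D_{\emptyset}=X$.
Cohomology means singular cohomology with rational coefficients.

\para{1.3.~Lemma.}
{\it We have $H^j(P,U)=0$ for $j\le d$. Thus $s^*:H^j(P)\to H^j(U)$
is bijective for $j<d$ and injective for $j=d$.}

\pf
In the total space $E$ of $\bigoplus L_i$, the complement of $P$ is a
divisor with normal crossings. Its closed strata $E_I$ are vector
bundles over $X$. The direct image of $\Q_P$ on $E$ has a weight
filtration whose graded pieces are sums of the
$\Q_{E_I}(-|I|)[-|I|]$. The section $s:X\to E$ is transversal to the
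strata and $s^{-1}(E_I)=D_I$. So $s^*$ carries this filtered complex
to the corresponding one for $U\subset X$. We get a spectral sequence
of mixed Hodge structures in which the terms contributing to
$H^j(P,U)$ are
$$
H^{j-|I|}(X,D_I)(-|I|).
\leqno(1.3.1)
$$
By the Lefschetz hyperplane theorem, $H^l(X,D_I)=0$ for
$l\le d-|I|$. This proves the lemma.

\para{1.4.~Proposition.}
{\it Assume that $k=\C$, the $L_i$ are sufficiently ample, and the
$D_i$ are very general. If $p<d$, then every Hodge class in
$H^d(U)(p)$ is the restriction of a Hodge class in $H^d(P)(p)$.}

\pf
Let $S\subset\prod_iH^0(X,L_i)$ be the open set where the divisors
are smooth with normal crossings. For $T\to S$ \'etale, let $U_T$ and
$D_{I,T}$ be the universal families. Nori's connectivity theorem
([18]; [22], 8.1) states that for sufficiently ample $L_i$
$$
H^l(X\times T,D_{I,T})=0\quad\hbox{if}\ \ |I|<d,\ \ l\le2(d-|I|).
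\leqno(1.4.1)
$$
This is the only use of sufficient ampleness.

Let $\xi$ be a Hodge class. Since our point of $S$ is very general,
all parallel translates of $\xi$ are Hodge classes. Such a class is
determined by its image in ${\rm Gr}^W_{2p}$, where a polarization is
definite on Hodge classes. Hence the monodromy orbit of $\xi$ is
finite. Choose a connected finite \'etale cover $T\to S$ such that
$\pi_1(T)$ fixes $\xi$.

By (1.3) and the Leray spectral sequence, restriction to the fiber
identifies $H^{d+1}(P\times T,U_T)$ with the invariant part of
$H^{d+1}(P,U)$. The spectral sequence of (1.3) exists over $T$ as
well. Its terms contributing to $H^{d+1}(P\times T,U_T)$ are
$$
H^{d+1-|I|}(X\times T,D_{I,T})(-|I|).
$$
They vanish for $|I|<d$ by (1.4.1), and have weights $\ge2d$
otherwise. The image of $\xi$ in $H^{d+1}(P,U)$ is invariant and lies
in $W_{2p}$, so it is zero. Thus $\xi=s^*\xi'$. Since $s^*$ is an
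injective morphism of mixed Hodge structures, $\xi'$ is a Hodge class.
This proves the proposition.

\medskip
In the other direction we have a form of Jouanolou's trick.

\para{1.5.~Lemma.}
{\it Let $P$ be the torus bundle of arbitrary line bundles
$L_1,\dots,L_m$ on a smooth projective variety $X$, and let
$N\ge m+\dim X$. There are very ample line bundles $L'_0,\dots,L'_m$
on $X\times\P^N$ such that the complement $U'$ of general divisors
$D_i\in|L'_i|$ satisfies $h(U')\simeq h(P)$.
In particular, $G(p,n)$ implies that $h(P)$ is full in degree
$(2p-n,p)$.}

\pf
Put $L_0=\O_X$, choose $M$ so that all $M\otimes L_i$ are very ample,
and set $L'_i=(M\otimes L_i)\boxtimes\O(1)$. A tuple of sections
$s_i$ of the $L'_i$ is the same as a morphism
$$
\O_X^{N+1}\to\textstyle\bigoplus_{i=0}^mM\otimes L_i.
\leqno(1.5.1)
$$
The target is globally generated. So for $s$ in a dense open set, the
locus where (1.5.1) is not surjective has codimension at least
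$N-m+1>\dim X$, and is empty. By Bertini's theorem we may also assume
that the $D_i$ are smooth with normal crossings.

The complement of $D_0$ is the affine subbundle $\{s_0=1\}$ of
$(M^{-1})^{\oplus(N+1)}$. By the surjectivity of (1.5.1), the map
$(s_1,\dots,s_m)$ makes it a torsor under a vector bundle over the
total space of $L_1\oplus\dots\oplus L_m$. The inverse image of $P$
is $U'$, and we conclude by homotopy invariance. For the last
assertion take $N>2p-n$.

\sect{2.~Case of abelian varieties}

\para{2.1.~The tensor category of an abelian variety.}
Let $A$ be an abelian variety of dimension $g$ over $k$. There is a
decomposition $h(A)=\bigoplus_jh^j(A)$ whose projectors are linear
combinations of graphs of multiplications by integers. The product
induces an equivalence of commutative algebras in $\DM(k)$
$$
\Sym(h^1(A))\simeq h(A),
\leqno(2.1.1)
$$
see [15]. Put $H=h^1(A)[1]$. Then $\bigwedge^jH=h^j(A)[j]$. In
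particular $\bigwedge^{2g+1}H=0$, and $\bigwedge^{2g}H$ is
invertible.

For a reductive group $G$ over $\Q$, let $D(G)$ be the derived
$\infty$-category of its representations. We use the following
theorem of Iwanari [11]. In a $\Q$-linear stable presentably
symmetric monoidal $\infty$-category, let $C$ be an object with
$\bigwedge^{r+1}C=0$ and $\bigwedge^rC$ invertible. Then $C$ is the
image of the standard representation under a symmetric monoidal
functor from $D(\GL_r)$ which preserves colimits.

Let $V=H^1(A_{\C},\Q)$, let $T$ be the line underlying $\Q(-1)$, and
set $\bG=\GL(V)\times\GL(T)$. Applying the theorem to $H$ and to
$\Q(-1)$, we get a symmetric monoidal functor preserving colimits
$$
\Phi:D(\bG)\to\DM(k),\qquad\Phi(V)=H,\quad\Phi(T)=\Q(-1).
$$
Its right adjoint sends $\Q$ to a commutative algebra $B$ in
$D(\bG)$. Since $\bG$ is reductive, every finite-dimensional
representation $W$ satisfies
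$$
\Hom_{\bG}(W,H^0B)=\Hom(\Phi(W),\Q).
\leqno(2.1.2)
$$

Let $G\subset\bG$ be the subgroup fixing the classes of all algebraic
cycles on the powers of $A$. Homological and numerical equivalence
agree on these powers [16], so the homological motives generated by
$A$ form a semisimple Tannakian category [13]. Hence $G$ is
reductive, and the $G$-invariant tensors are exactly the algebraic
classes. The quotient $\bG/G$ is smooth and affine. Its coordinate
ring $\O$ satisfies
$$
\Hom_{\bG}(W,\O)=(W^{\vee})^G,
\leqno(2.1.3)
$$
and the $\O$-modules in $D(\bG)$ form the category $D(G)$.

\para{2.2.~Distinguished cycles.}
O'Sullivan [20] defines the {\it symmetrically distinguished}
elements in the rational Chow ring of an abelian variety. We call
them distinguished. He proves that they form a subalgebra, that they
are preserved by pull-back and push-forward along homomorphisms, and
that each numerical class contains exactly one of them. By the
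uniqueness they are fixed by $(-1)^*$. So the distinguished divisor
classes are the symmetric ones.

Let $W=V^{\otimes a}\otimes(V^{\vee})^{\otimes b}\otimes
T^{\otimes c}$. Since $G$ contains the scalars $(t,t^2)$, we have
$(W^{\vee})^G=0$ unless $a-b+2c=0$. In the latter case $\Phi(W)$ is a
Chow motive, and $\Hom(\Phi(W),\Q)$ is cut out of a Chow group of
$A^{a+b}$ by a distinguished projector. Taking distinguished
representatives defines a linear map
$$
\varepsilon_W:(W^{\vee})^G\to\Hom(\Phi(W),\Q).
$$
These maps respect tensor products. They are also natural for
$\bG$-morphisms. Indeed, by classical invariant theory such morphisms
are generated by permutations, evaluations and coevaluations, and
$\Phi$ sends these to distinguished correspondences. Every
irreducible representation of $\bG$ is a summand of some $W$ as
above. So by (2.1.2) and (2.1.3) the $\varepsilon_W$ define an
equivariant algebra homomorphism
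$$
\varepsilon:\O\to H^0B.
$$

\para{2.3.~Theorem.}
{\it There is an exact symmetric monoidal functor
$\Psi:D(G)\to\DM(k)$ whose composition with the restriction
$D(\bG)\to D(G)$ is $\Phi$, and which sends each algebraic class to
its distinguished representative.}

\pf
We lift $\varepsilon$ to a morphism of commutative algebras $\O\to B$.
Put $B'=\tau^{\le0}B$ and $B_j=\tau^{\ge-j}B'$. These are commutative
algebras, $B'$ maps to $B$, and $B_0=H^0B$. As a category with
$t$-structure, $D(\bG)$ is a product of copies of $D(\Q)$, so that
$B'=\lim B_j$. For $j\ge1$ the map $B_j\to B_{j-1}$ is a square-zero
extension by $H^{-j}(B)[j]$, see [17], 7.4.1. The obstruction to
lifting a morphism $\O\to B_{j-1}$ to $B_j$ therefore lies in
$$
\Ext^{j+1}_{D(G)}(L_{\O},H^{-j}(B)),
\leqno(2.3.1)
$$
where $L_{\O}$ is the cotangent complex and $H^{-j}(B)$ is an
$\O$-module through $\varepsilon$. Since $\bG/G$ is smooth, $L_{\O}$
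is concentrated in degree zero. Since $G$ is reductive, (2.3.1)
vanishes. So the lifting exists. Note that no information on the
groups $H^{-j}(B)$ is needed.

By adjunction we get a morphism of commutative algebras
$\Phi(\O)\to\Q$. For an $\O$-module $N$ in $D(\bG)$ define
$$
\Psi(N)=\Phi(N)\otimes_{\Phi(\O)}\Q.
$$
This functor is exact and symmetric monoidal, and
$\Psi(\O\otimes W)=\Phi(W)$. An element $u\in(W^{\vee})^G$
corresponds to a morphism $W\to\O$, and $\Psi(u)$ is the composition
$\Phi(W)\to\Phi(\O)\to\Q$. By construction this is
$\varepsilon_W(u)$. This proves the theorem.

\para{2.4.~Corollary.}
{\it Let $P$ be the torus bundle of symmetric line bundles
$L_1,\dots,L_m$ on $A$. Then $h(P)$ is a finite direct sum of direct
summands of the motives $h^j(A)(-a)[-a]$.}

\pf
Let $\Lambda=\Sym(V[-1])$, a commutative algebra in $D(G)$. By
(2.1.1) we have $\Psi(\Lambda)\simeq h(A)$ as commutative algebras.
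The class of $L_i$ is a $G$-morphism $T[-2]\to\Lambda$. It is sent by
$\Psi$ to $c_1(L_i)$, because $L_i$ is symmetric. Let $K_i$ be the
cone of the induced map of $\Lambda$-modules
$\Lambda\otimes T[-2]\to\Lambda$. A map out of a free module is
determined by its restriction to the generator, so
$\Psi(K_i)\simeq a_*C(L_i)$ as $h(A)$-modules.

The natural map $a_*M\otimes_{h(A)}a_*M'\to a_*(M\otimes M')$ is an
equivalence if $M$ is a Tate twist of $\Q_A$, and hence if
$M=C(L_i)$. Thus (1.2.2) gives
$$
h(P)\simeq\Psi(K),\qquad
K=K_1\otimes_{\Lambda}\dots\otimes_{\Lambda}K_m.
$$
Here $K$ is the Koszul complex, with
$\bigwedge^jV\otimes\bigwedge^a(T^{\oplus m})$ placed in degree
$j+a$. Since representations of $G$ are semisimple, $K$ is isomorphic
in $D(G)$ to a finite sum of summands of the objects
$\bigwedge^jV\otimes T^{\otimes a}[-j-a]$. The image of such an
object under $\Psi$ is $h^j(A)(-a)[-a]$. This proves the corollary.

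\para{2.5.~Proof of Theorem~(0.3).}
Put $A=X$. The realization of $h^j(A)(-a)[-a]$ is concentrated in
degree $j+a$, and is pure of weight $j+2a$. So it has no nonzero
Hodge class in degree $(2p-n,p)$ unless $a=n$ and $j=2(p-n)$. In that
case its fullness is the Hodge conjecture for $A_{\C}$ in codimension
$p-n$. (Cycles over $\C$ specialize to cycles over $k$ with the same
class.) By (2.4), $h(P)$ is full in degree $(2p-n,p)$.

If $2p-n<g$, we restrict cycles from $P$ to $U$ and apply (1.3).
If $2p-n>g$, the target of (0.1) is zero because $U$ is affine.
Let $2p-n=g$. For $p<g$ we apply (1.4), and for $p>g$ the target is
zero because $H^g(U)$ has weights $\le2g$.

There remains the case $p=n=g$. For $g=1$ it is Abel's theorem. For
$g\ge2$ we use [21], 5.8. That theorem gives the surjectivity for
$p=n$ when one of the divisors is smooth and irreducible, the others
are very ample and generic over a field of definition of the
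remaining data, and no $D_I$ is a rational curve. These conditions
hold here, since $A$ contains no rational curve. This finishes the
proof of Theorem~(0.3).

\para{2.6.~Remark.}
Let $X$ be any smooth projective complex variety of dimension $d$,
and let the $L_i$ be high powers of one ample bundle $L$. Then
$h(P)\simeq h(L^{\times})\otimes h(\G_m)^{\otimes(m-1)}$, and
$H^j(X)\to H^j(L^{\times})$ is surjective for $j\le d$ by the hard
Lefschetz theorem. So (1.4) also extends [21], 5.11 to the degree
$2p-n=d$, for very general $D_i$.

\sect{3.~Universality of torus bundles}

\para{3.1.~Construction.}
Let $W$ be a smooth projective connected variety of dimension $w$.
Let $i:Z\to W$ be a smooth divisor, and $j:W\setminus Z\to W$ its
complement. Consider the deformation to the normal cone
$$
b:Y={\rm Bl}_{Z\times\{0\}}(W\times\P^1)\to W,
$$
with exceptional divisor $E$. Put $L=\O_Y(-E)$, and let
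$\pi:L^{\times}\to W$ be the projection. By (1.2.1) and the
properness of $b$,
$$
\pi_*\Q\simeq b_*C(L),\qquad\pi_!\Q\simeq\pi_*\Q[-1].
\leqno(3.1.1)
$$

\para{3.2.~Lemma.}
{\it Each of $j_!\Q(-1)[-1]$ and $j_*\Q(-1)[-2]$ is a direct summand
of $\pi_*\Q$ in $\DM(W)$.}

\pf
Let $Q\subset Y$ be the complement of the strict transforms of
$W\times\{0\}$ and $W\times\{\infty\}$, with projection
$\rho:Q\to W$. The coordinate $t$ of $\P^1$ is a regular function on
$Q$ with divisor $E\cap Q$. This divisor is a line bundle over $Z$,
and its complement is $W\times\G_m$. The Gysin triangle is therefore
$$
i_*\Q(-1)[-2]\to\rho_*\Q\to\Q\oplus\Q(-1)[-1]
\buildrel\partial\over\to i_*\Q(-1)[-1].
$$
The summand $\Q(-1)[-1]$ is given by the class of the unit $t$, which
vanishes to order one along $E\cap Q$. So on this summand $\partial$
is, up to sign, the restriction to $Z$, and $i^*$ turns it into an
isomorphism. It follows that $i^*\Q\to i^*\rho_*\Q$ is an
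isomorphism. The section $t=1$ of $\rho$ gives a splitting
$\rho_*\Q=\Q\oplus F$. Then $i^*F=0$, and hence
$$
F\simeq j_!j^*F\simeq j_!\Q(-1)[-1].
$$

The inclusion $L\subset\O_Y$ defines a function $\lambda$ on
$L^{\times}$, which is invertible over $W\setminus Z$. By adjunction
its class is a morphism $j_!\Q(-1)[-1]\to\pi_*\Q$. On the other hand,
$t$ generates $L$ on $Q$. So it defines a $W$-morphism
$Q\to L^{\times}$, under which $\lambda$ pulls back to $t$. The
composition
$$
j_!\Q(-1)[-1]\to\pi_*\Q\to\rho_*\Q\to F
$$
is an isomorphism over $W\setminus Z$, and both ends vanish on $Z$.
So it is an isomorphism, and we have the first summand.

Since $L^{\times}$ is smooth of dimension $w+2$, (3.1.1) gives
$$
\D(\pi_*\Q)\simeq\pi_!\Q(w+2)[2w+4]\simeq\pi_*\Q(w+2)[2w+3].
$$
The dual of the first summand is $j_*\Q(w+1)[2w+1]$. Removing the
twist and the shift, we get the second summand.

\para{3.3.~Theorem.}
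{\it Let $V=W\setminus(Z_1\cup\dots\cup Z_m)$, where the $Z_r$ are
smooth divisors with normal crossings. There is a torus bundle $P$ of
$m$ line bundles on a smooth projective variety such that each of
$$
h(V)(-m)[-2m],\qquad h_c(V)(-m)[-m]
$$
is a direct summand of $h(P)$.}

\pf
Apply (3.1) to each $Z_r$, obtaining $b_r:Y_r\to W$, $L_r$ and $j_r$.
Let $b:Y\to W$ be the fiber product of the $b_r$. Locally on $W$, the
map $b_r$ is the pull-back of a morphism from a smooth surface to the
affine line by an equation of $Z_r$. The equations of the $Z_r$
through a point are part of a coordinate system, and $b_r$ is smooth
outside $Z_r$. So $Y$ is smooth and projective.

Let $P$ be the torus bundle of the pull-backs of the $L_r$ to $Y$.
By (1.2.2), proper base change and the projection formula,
$$
h(P)\simeq a_*\bigl(b_{1*}C(L_1)\otimes\dots\otimes
b_{m*}C(L_m)\bigr),
$$
where $a:W\to\Spec k$. Let $j:V\to W$ be the inclusion. Then
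$\bigotimes_rj_{r!}\Q\simeq j_!\Q$. Since the $Z_r$ have normal
crossings, purity also gives $\bigotimes_rj_{r*}\Q\simeq j_*\Q$.
So the assertion follows from (3.2).

\sect{4.~Proofs of Theorems~(0.4) and (0.5)}

\para{4.1.~Proof of Theorem~(0.4)(i).}
We may assume $U$ connected. By resolution of singularities, $U$ is a
variety $V$ as in (3.3). By $G(p+m,n)$ and (1.5), $h(P)$ is full in
degree $(2p+2m-n,p+m)$. The same holds for its summand
$h(U)(-m)[-2m]$. This means that $h(U)$ is full in degree $(2p-n,p)$,
as required.

\para{4.2.~Proof of Theorem~(0.4)(ii).}
Let $X$ be smooth and projective. The motive $h(X)(-1)[-1]$ is a
summand of $h(X\times\G_m)$. So $G(c+1,1)$ and (1.5) imply the Hodge
conjecture for $X$ in codimension $c$. Next let $V$ be as in (3.3),
with $m\ge1$. By $G(c+m,m)$ and (1.5), $h(P)$ is full in degree
$(2c+m,c+m)$. Hence
$$
h_c(V)\ \hbox{is full in degree}\ (2c,c).
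\leqno(4.2.1)
$$

Let $\alpha\in\CH^c(X,n)_{\Q}$ lie in the kernel of (0.2). We use the
familiar device of representing a higher $K$-class by vector bundles
on a singular variety. Let $N$ be a nodal plane cubic. Then
$h(N)\simeq\Q\oplus\Q[-1]\oplus\Q(-1)[-2]$, and the middle summand
gives a class $\nu\in H^1(h(N),0)$. Put
$$
X'=X\times N^n,\qquad
\beta=\alpha\times\nu\times\dots\times\nu\in H^{2c}(h(X'),c).
$$
Then $R\beta=0$ in $D^b\MHS$. Since $\nu$ is a split monomorphism, it
is enough to show $\beta=0$.

For any variety $S$ there is a multiplicative and functorial Chern
character
$$
K_l(S)_{\Q}\to KH_l(S)_{\Q}\simeq
\textstyle\bigoplus_pH^{2p-l}(h(S),p),
$$
see [6], [7]. It is bijective if $S$ is smooth, and also if
$l=-\dim S$ by [8]. So $\alpha$ comes from $K_n(X)_{\Q}$ and $\nu$
comes from $K_{-1}(N)_{\Q}$. Therefore $\beta$ comes from
$K_0(X')_{\Q}$. Every vector bundle on the projective variety $X'$
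becomes globally generated after a twist. So there are a closed
embedding of $X'$ in a product $M$ of Grassmannians and projective
spaces, and a class $\gamma\in\CH^c(M)_{\Q}$, with
$\gamma|_{X'}=\beta$. We may assume $X'\ne M$.

Put $V=M\setminus X'$, and consider the triangle
$$
h_c(V)\to h(M)\to h(X').
\leqno(4.2.2)
$$
Since $R\beta=0$, the morphism $R\gamma$ lifts to $Rh_c(V)(c)[2c]$.
This gives a Hodge class in $H^{2c}_c(V)(c)$ which maps to the
cohomology class of $\gamma$. By resolution of singularities and
(4.2.1), it comes from some $\gamma'\in H^{2c}(h_c(V),c)$. The image
of $\gamma'$ in $\CH^c(M)_{\Q}$ is homologous to $\gamma$. It is then
equal to $\gamma$, because $M$ is cellular. So $\beta=0$ by (4.2.2).
This finishes the proof of Theorem~(0.4).

\para{4.3.~Proof of Theorem~(0.5).}
As in [12] and [14], the obstruction comes from zero-cycles. Let $S$
be a smooth quartic surface defined over $\Q$. By Mumford's theorem
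its Albanese kernel over $\C$ is nonzero. Green, Griffiths and
Paranjape [9] show that it is then nonzero modulo torsion over a
field of transcendence degree one, and hence over $k$. So there are
$x,y\in S(k)$ with $[x]\ne[y]$ in $\CH_0(S_k)_{\Q}$.

Let $X$ be the blow-up of $S_k$ at $x$ and $y$, with exceptional
curves $E_x$ and $E_y$. Put $L=\O_X(E_x-E_y)$ and $P_0=L^{\times}$.
Since $H^3(X)=0$, the Gysin sequence gives
$$
H^3(P_0)(2)={\rm Ker}\bigl(c_1(L):H^2(X)(1)\to H^4(X)(2)\bigr).
$$
The class of $E_x+E_y$ lies in this kernel, and so defines a Hodge
class. Suppose it comes from $\CH^2(P_0,1)_{\Q}$. We have the exact
sequence
$$
\CH^2(P_0,1)_{\Q}\to\CH^1(X)_{\Q}
\buildrel{c_1(L)}\over\longrightarrow\CH^2(X)_{\Q},
$$
and $\CH^1(X)_{\Q}$ injects into cohomology. Hence
$(E_x-E_y)(E_x+E_y)=0$ in $\CH^2(X)_{\Q}$. But this product pushes
forward to $[y]-[x]$ on $S_k$, a contradiction. So $h(P_0)$ is not
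full in degree $(3,2)$.

Now let $p>n>0$, and put $e=p-n-1$. The variety
$P=P_0\times\P^e\times\G_m^{n-1}$ is a torus bundle over
$X\times\P^e$. Its motive has the summand
$$
h(P_0)(-e-n+1)[-2e-n+1],
$$
which is not full in degree $(2e+n+2,\,e+n+1)=(2p-n,p)$. By (1.5),
$G(p,n)$ is false. This finishes the proof of Theorem~(0.5).

\end{document}
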